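# Grafting of trees and the asymptotic impact of Arnold inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlamov and Orevkov proved that the Harnack and Arnold inequalities allow $C_1^{d^2/2+o(d^2)}$ arrangements of ovals in degree $d$, where $C_1=2.9193800\dots$ is the growth constant of trees half of whose vertices are leaves. We give a short elementary proof. It rests on one operation: joining the roots of two trees by an edge.

## Introduction

All our trees are finite, rooted and unlabelled. A vertex without children is a *leaf*, and any other vertex is *inner*. The *depth* of a vertex is its distance from the root. We write $a_n\underset{e}{\sim}b_n$ for $\log a_n\sim\log b_n$.

The ovals of a nonsingular curve in the real projective plane are ordered by nesting. Together with a root placed above the outermost ovals, they form a tree, whose inner vertices other than the root are the nonempty ovals. Among algebraic curves of degree $d$, this tree determines the isotopy type. By the Harnack inequality it has at most $N_d$ vertices, where
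$$
N_d=\begin{cases}(d-1)(d-2)/2+1,& d\text{ odd},\\ (d-1)(d-2)/2+2,& d\text{ even}.\end{cases}
$$

Let $I_d$ be the number of trees that occur in degree $d$. Orevkov and Kharlamov [6] showed that $\log I_d$ has order $d^2$. By Otter [7], the number of all trees with $n$ vertices is $\underset{e}{\sim}C^n$ with $C=2.95576\dots$, so that $I_d\le C^{d^2/2+o(d^2)}$.

Put $k=\lceil d/2\rceil$ and $M_d=(k-1)(k-2)$. For $d\ge3$ we have $2M_d\le N_d$, and $2M_d\sim N_d\sim d^2/2$. Let $\mathrm{even}^*$ and $\mathrm{odd}^*$ count the nonempty even and odd ovals, that is, the non-root inner vertices of odd and of even depth respectively. Following [3], denote by $A_d$ the number of trees with at most $N_d$ vertices such that
$$
\mathrm{even}^*\le M_d/2,\qquad \mathrm{odd}^*\le M_d/2. \tag{1}
$$
The Arnold inequalities ([1], see also [11]) say that a curve of even degree satisfies (1), provided $1$ is added to the first bound when $k$ is even. This extra unit will not affect the asymptotics.

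Kharlamov and Orevkov [3] proved that
$$
A_d\underset{e}{\sim}C_1^{d^2/2}\qquad\text{and}\qquad I_d\le C_1^{d^2/2+o(d^2)},\qquad C_1=2.9193800\dots, \tag{2}
$$
*where $C_1$ is the growth constant of trees in which more than half of the vertices are leaves.* Their proof is the only one known to us. To find $C_1$, it studies the convergence domain of a series in two complex variables and proves that its boundary is analytic. To meet the two bounds (1) separately, it balances each tree by recursively inserting $O(\log n)$ edges, using centroids and a lemma on signed sums.

The purpose of this note is to replace both steps by *grafting*, in which the root of one tree becomes a child of the root of another.

- Grafting is injective for given sizes and adds the numbers of leaves. Hence the logarithm of the growth constant is concave in the proportion of leaves, and a supporting line gives $C_1$.
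- Grafting reverses the parity of depths in one of the two trees. Hence two trees with the same imbalance produce an exactly balanced tree.

The operation is known as the Butcher product [2]. Passing from concatenation to a concave growth rate and its Legendre transform is a standard idea of statistical mechanics; see Lanford [4] and, for lattice animals, Madras, Soteros and Whittington [5]. Another concatenation appears in [3], where it serves only to show that a limit exists. Trees with equally many vertices of even and odd depth, with no condition on leaves, were enumerated by Pippenger [8]. No result of [2–5] or [8] is used below.

In Section 1 we count trees with many leaves (Proposition 3 and Theorem 4, which correspond to Theorems 6 and 7 of [3]). In Section 2 we prove (2) (Theorem 6 and Corollary 7). The decimal digits of $C_1$ are checked in the Appendix.

## 1. On trees with a given proportion of leaves

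### 1.1. Functional equation and radius of convergence

Let $a_{n,l}$ be the number of trees with $n$ vertices and $l$ leaves. Comparison with plane trees, which are counted by the Catalan numbers, gives $\sum_l a_{n,l}\le4^n$.

Let $0<x<1$ and $z\ge1$. Give a tree $t$ with $n$ vertices and $l$ leaves the weight $w(t)=x^nz^l$, and put
$$
T(x,z)=\sum_t w(t)=\sum_{n\ge1}a_n(z)x^n,\qquad h(x,z)=\sum_t\sum_{j\ge2}\frac{w(t)^j}{j}.
$$
All terms are positive, and we allow the value $+\infty$. Let $r(z)\in(0,1]$ be the radius of convergence of $T$ as a series in $x$.

A tree consists of a root and a multiset of trees, its *branches*. The total weight of all multisets is $\prod_t(1+w(t)+w(t)^2+\cdots)=e^{T+h}$. The empty multiset corresponds to the one-vertex tree, whose weight is $xz$ rather than $x$. This gives the Pólya equation (cf. [9], [10])
$$
T+x-xz=xe^{T+h}. \tag{3}
$$

**Lemma 1.** *The sum $T(x,z)$ is finite if and only if*
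$$
q(x,z):=x\exp\big(1+(z-1)x+h(x,z)\big)\le1 .
$$

*Proof.* For $U=T+x-xz>0$, equation (3) reads $U=qe^{U-1}$. If $U$ is finite, then $q\le1$, because $e^{U-1}\ge U$.

Conversely, let $q\le1$. Define $U_j$ like $U$, but using only trees of height at most $j$. Then $U_0=x\le1$, and the decomposition into branches gives $U_{j+1}\le qe^{U_j-1}$. By induction $U_j\le1$ for all $j$, so $U\le1$. ∎

The lemma is an inequality form of the equation $q=1$ for the radius, used in [9] for $z=1$ and in [3] for general $z$.

### 1.2. Grafting

Denote by $s\circ t$ the tree obtained by adding $t$ to $s$ as one more branch at the root. The vertices of $s$ keep their depths, and the depths of the vertices of $t$ increase by one.

**Lemma 2.** *Let $2\le m\le n$. The map $(s,t)\mapsto s\circ t$ is injective on pairs in which $s$ has $m$ vertices and $t$ has $n$ vertices. The leaves of $s\circ t$ are those of $s$ and those of $t$.*

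*Proof.* Each branch of $s$ has fewer than $n$ vertices. So $t$ is the unique largest branch of $s\circ t$, and removing it leaves $s$. The only vertex that gains a child is the root of $s$, which was already inner. ∎

### 1.3. Rate of growth

Put $b_n(\lambda)=\sum_{l>\lambda n}a_{n,l}$. This vanishes for $\lambda\ge1$, so we take $\lambda\in(-\infty,1)$. Grafting the larger tree onto the smaller one, we get
$$
b_m(\lambda)\,b_n(\mu)\le b_{m+n}\Big(\frac{m\lambda+n\mu}{m+n}\Big),\qquad m,n\ge2. \tag{4}
$$

**Proposition 3.** *The limit $C(\lambda)=\lim b_n(\lambda)^{1/n}$ exists, lies in $[1,4]$, and satisfies*
$$
b_n(\lambda)\le C(\lambda)^n\qquad\text{for all } n\ge1. \tag{5}
$$
*The function $\log C(\lambda)$ is nonincreasing, concave and continuous on $(-\infty,1)$.*

*Proof.* Fix $\lambda$. The tree with $n-1$ leaves shows that $b_n\ge1$ for all $n\ge n_0$, for some $n_0\ge2$. We apply Fekete's argument. Given $m\ge2$, write a large $n$ as $jm+n'$ with $n_0\le n'<n_0+m$. Then (4) gives $b_n\ge b_m^{\,j}$, so $\liminf b_n^{1/n}\ge b_m^{1/m}$. Hence the limit exists and equals $\sup_{m\ge2}b_m^{1/m}\in[1,4]$. Since $b_1=1$, this proves (5).

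Monotonicity is clear. For $m=n\to\infty$, inequality (4) becomes $C(\lambda)C(\mu)\le C\big(\frac{\lambda+\mu}2\big)^2$. A bounded midpoint concave function on an open interval is concave and continuous. ∎

**Theorem 4.** *For every $\lambda<1$,*
$$
\frac1{C(\lambda)}=\max_{z\ge1}\ r(z)z^\lambda .
$$

*Proof.* For every $z\ge1$ we have $a_n(z)\ge b_n(\lambda)z^{\lambda n}$, and so $1/r(z)\ge C(\lambda)z^\lambda$.

The concave function $\log C$ has a supporting line at $\lambda$. Its slope is nonpositive, so we can write it as $-\log z$ with $z\ge1$. Thus $C(\mu)z^\mu\le C(\lambda)z^\lambda$ for all $\mu<1$. Taking $\mu=(l-1)/n$ and using (5), we get
$$
a_{n,l}\,z^l\le b_n(\mu)\,z^{\mu n+1}\le z\,\big(C(\lambda)z^\lambda\big)^n .
$$
There are at most $n$ values of $l$. Hence $1/r(z)\le C(\lambda)z^\lambda$ for this $z$. ∎

We set $C_1=C(\frac12)$. By Theorem 4 and Lemma 1,
$$
\frac1{C_1}=\max_{z\ge1}r(z)\sqrt z=\sup\big\{x\sqrt z\ :\ 0<x<1,\ z\ge1,\ q(x,z)\le1\big\}. \tag{6}
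$$
Evaluating (6) gives $C_1=2.9193800\dots$ (see the Appendix). In particular $C_1<C=C(0)$. By concavity, $C(\lambda)<C_1$ for all $\lambda>\frac12$.

**Remark.** Trees with exactly $[N/2]$ leaves among $N$ vertices have the same growth constant. Indeed, $a_{N,[N/2]}\le C(\frac12-\frac1N)^N$ by (5). For the lower bound, fix a small $\varepsilon>0$ and let $n=[(1-3\varepsilon)N]$. Since $C(\frac12+\varepsilon)<C_1$, some $l$ with $\frac n2<l\le(\frac12+\varepsilon)n$ has $a_{n,l}=C_1^{n+o(n)}$. For large $N$ we have $1\le[N/2]-l<N-n$, so there is a tree with $N-n$ vertices and $[N/2]-l$ leaves. Grafting with this tree gives $a_{N,[N/2]}\ge a_{n,l}$. Now let $\varepsilon\to0$.

## 2. On trees allowed by Arnold inequalities

### 2.1. One bound on the number of nonempty ovals

Let $L(N,M)$ be the number of trees with at most $N$ vertices and at most $M$ non-root inner vertices.

**Proposition 5.** *If $N\to\infty$ and $M/N\to\frac12$, then $L(N,M)\le C_1^{N+o(N)}$.*

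*Proof.* Given such a tree with $n$ vertices, attach $N-n$ new leaves to its root. For each $n$ this map is injective. The resulting tree has $N$ vertices and at least $N-M-1$ leaves. So, with $\lambda=1-(M+2)/N$, inequality (5) gives
$$
L(N,M)\le N\,b_N(\lambda)\le N\,C(\lambda)^N .
$$
By continuity, $C(\lambda)\to C_1$. ∎

### 2.2. Separate bounds for even and odd ovals

**Theorem 6.** $\quad A_d\underset{e}{\sim}L(N_d,M_d)\underset{e}{\sim}C_1^{d^2/2}.$

*Proof.* Since $A_d\le L(N_d,M_d)$, Proposition 5 gives the upper bounds.

Put $m=M_d$, with $d$ large. Consider the $b_m(\frac12)$ trees with $m$ vertices of which fewer than $m/2$ are inner. Sort them by the pair $(i_0,i_1)$, where $i_0$ and $i_1$ count the inner vertices of even and of odd depth, the root included. Some class contains at least $b_m(\frac12)/m^2$ trees.

Let $s$ and $t$ belong to this class. Grafting reverses the parity of depths in $t$. Therefore $s\circ t$ has $i_0+i_1<M_d/2$ inner vertices of even depth, and the same number of odd depth. It has $2M_d\le N_d$ vertices, so it is counted by $A_d$. By Lemma 2,
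$$
A_d\ge\left(\frac{b_m(\frac12)}{m^2}\right)^2=C_1^{2m+o(m)}=C_1^{d^2/2+o(d^2)}.\qquad∎
$$

Thus the two bounds (1) give the same rate as their sum alone. By Proposition 5, relaxing them by $o(d^2)$ does not change the rate either.

**Corollary 7.** $\quad I_d\le C_1^{d^2/2+o(d^2)}.$

*Proof.* For even $d$, the Arnold inequalities allow at most $M_d+1$ nonempty ovals.

For odd $d$, add a transversal line and perturb the union slightly to a nonsingular curve of degree $d+1$. At most $d$ ovals meet the line. Every other oval bounds a disc disjoint from the line, so it survives the perturbation together with the ovals inside it. As $M_{d+1}=M_d$, the original curve has at most $M_d+d+1$ nonempty ovals.

In both cases $I_d\le L(N_d,M_d+d+1)$, and Proposition 5 applies. ∎

## Appendix. Numerical value of the constant

For $c>1$ and $u\ge1$, substitute $x=1/(cu)$ and $z=u^2$, and put
$$
g(c,u)=\log q(x,z)=1-\log(cu)+\frac{u-u^{-1}}c+h\Big(\frac1{cu},u^2\Big).
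$$
By (6) and Lemma 1, we have $C_1\le c$ if $g(c,u)\le0$ for some $u\ge1$, and $C_1\ge c$ if $g(c,u)>0$ for all $u\ge1$. The function $g$ is convex in $\log u\ge0$, because $u-u^{-1}=2\sinh\log u$ and $h$ is a sum of powers of $u$ with positive coefficients. So a few values of $g$ suffice.

The series $h$ can be truncated with an explicit error. Put $y=xz$, and suppose that $y\le1$ and $xy\le\frac16$. A tree with $n+1\ge2$ vertices has weight $w\le xy^n\le\frac16$, so it contributes at most $w^2/(2-2w)\le0.6\,w^2$ to $h$. All trees of this size together contribute at most
$$
0.6\,x^2\,\mathrm{Cat}_n\,y^{2n},\qquad \mathrm{Cat}_n=\frac1{n+1}\binom{2n}n\le4^n. \tag{7}
$$
At the four points below $4y^2<0.7$, so trees with more than $70$ vertices contribute less than $10^{-11}$. The remaining sum is finite, and its coefficients are given recursively by (3). (A quicker way to evaluate $h=\sum_{j\ge2}T(x^j,z^j)/j$ is to solve (3) at the points $(x^j,z^j)$ in decreasing order of $j$.) The values in the last column are given to within $0.1$.

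| $c$ | $u$ | $10^9\,g(c,u)$ |
|---|---|---|
| 2.91938 | 1.2185 | 10.5 |
| 2.91938 | 1.2186 | 9.1 |
| 2.91938 | 1.2187 | 14.2 |
| 2.91938005 | 1.2186 | −16.3 |

The two steps in $\log u$ agree to within $0.1\%$. So convexity and the first three rows give $10^9g(2.91938,u)\ge9.0-1.001\cdot5.3>0$ for all $u\ge1$. Together with the last row, this yields
$$
2.91938\le C_1\le2.91938005 .
$$

The strict inequality $C_1<C$ can also be seen without the table. Take $x=0.29$ and $y=0.4$. Since $\sum_{n\ge1}\mathrm{Cat}_n(0.16)^n=\frac14$, the bounds (7) add up to less than $0.013$. The one-vertex tree contributes $-\log(1-y)-y$ to $h$. Hence
$$
\log q<0.71-\log\tfrac{60}{29}+0.013<0,
$$
and (6) gives $C_1\le(xy)^{-1/2}<2.94<C$.
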